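\documentclass[10pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}

\title{A short proof of the density bound for totally separable packings of spherical caps
\footnote{Mathematics Subject Classification: 52A55, 52A40, 52C15.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A packing of caps in the unit sphere $\mathbb{S}^2$ is totally separable if every pair of its members is separated by a great circle that cuts no member. Bezdek and L\'angi bounded the density of such a packing of congruent caps by a function of the radius. Their proof analyzes the cells of a refined Moln\'ar decomposition. We obtain the same bound by counting the sides in a dissection of one hemisphere and applying Jensen's inequality once. Furthermore, we give short proofs of their solution of the separable Tammes problem for $5$ to $8$ caps, uniqueness included. Finally, we do the same for their theorem that the centered separable kissing number in dimension $3$ is $8$.
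\end{abstract}

\section{Introduction}\label{sec:intro}

How large can $k$ congruent nonoverlapping caps on a sphere be? This question goes back to Tammes \cite{Ta}, and its classical general estimate is due to L. Fejes T\'oth \cite{LFT}; see \cite{Mu} for an overview. Bezdek and L\'angi \cite{BL} asked it for packings that are totally separable, a notion introduced in the Euclidean plane by G. Fejes T\'oth and L. Fejes T\'oth \cite{FeFe} and surveyed in \cite{BLsurvey}. The purpose of this note is to give a simpler proof of the main result of \cite{BL}, the density bound in Theorem~\ref{thm:density}. We also simplify the proofs of the two results on few caps that accompany it there (Theorems~\ref{thm:few} and~\ref{thm:kissing}).

We write $\Sp^2$ for the unit sphere of $\E^3$, $d(\cdot,\cdot)$ for spherical distance, and $C[\cc,\rho]$ for the closed cap with center $\cc$ and angular radius $\rho$. The closed hemisphere with pole $\uu$ is $H(\uu):=C[\uu,\frac{\pi}{2}]$. For $0<\rho<\frac{\pi}{2}$ we have
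\begin{equation}\label{eq:contain}
C[\cc,\rho]\subset H(\uu)\iff d(\cc,\uu)\leq\frac{\pi}{2}-\rho\iff\langle\cc,\uu\rangle\geq\sin\rho .
\end{equation}

\subsection{On the density of TS-packings by congruent caps in $\Sp^2$}

\begin{Definition}
Given a family of caps in $\Sp^2$, call a great circle {\rm admissible} if it meets the interior of none of them. The family is a {\rm TS-packing} if each pair of its members is separated by an admissible circle. The largest radius of $k$ congruent caps that form a TS-packing is denoted by $r_{\rm STam}(k,\Sp^2)$.
\end{Definition}

\begin{Definition}
The {\rm density} of a packing $\F_m$ of $m$ caps of radius $\rho$ is $\delta(\F_m):=\frac{m}{2}(1-\cos\rho)$. For $0<\rho<\frac{\pi}{4}$, put
\[
\delta(\rho):=\frac{1-\cos\rho}{1-\frac{\pi}{4\arcsin\left(\frac{1}{\sqrt{2}\cos\rho}\right)}}.
\]
\end{Definition}

\begin{Theorem}[{\cite[Theorem 2]{BL}}]\label{thm:density}\text{}
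\begin{itemize}
\item[(i)] Every TS-packing $\F_m$ of $m$ caps of radius $\rho<\frac{\pi}{4}$ satisfies $\delta(\F_m)\leq\delta(\rho)$. Moreover,
\[
r_{\rm STam}(k,\Sp^2)\leq\arccos\frac{1}{\sqrt{2}\sin\left(\frac{k}{k-2}\frac{\pi}{4}\right)}\qquad\text{for all } k\geq 5,
\]
and for $k=8$ both sides are equal to $\arcsin\frac{1}{\sqrt3}$.
\item[(ii)] If $m$ is large enough, then $r_{\rm STam}(m,\Sp^2)\geq\frac{0.793}{\sqrt m}$. In other words, some TS-packing of $m$ congruent caps has density at least $\frac m2\left(1-\cos\frac{0.793}{\sqrt m}\right)$.
\end{itemize}
\end{Theorem}

We know of two earlier proofs of Part (i): the original one, and the proof of its extension to $\lambda$-separable packings in \cite{BLlambda}. Both turn the Delaunay decomposition of the centers into a spherical Moln\'ar decomposition, refine it, and estimate the density in two types of cells. One type requires a monotonicity lemma, and the other a case analysis of deformations of three caps, based on Lexell circles. None of this is needed below. Our proof uses only Jensen's inequality and the formula for the area of a right spherical triangle.

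The ingredients are classical. Counting the sides of the pieces cut out by separating lines, and then using a convexity property of circumscribed polygons in the spirit of Dowker \cite{Do}, is the idea behind the Euclidean theorem of \cite{FeFe}. Arguments of this kind also appear in \cite{BL}, for four great circles (Theorem 4(iii) there) and for coverings (Lemmas 7 and 8 there). Our observation is that this method gives exactly $\delta(\rho)$, provided that for $n$ pieces in a hemisphere one uses the bound $4n-4$ on the total number of sides, rather than $4n$. For simple arrangements of great circles the corresponding count is a familiar consequence of Euler's formula (see e.g. \cite{Bh}). In Part (ii) we keep the construction of \cite{BL} and only shorten its verification.

\begin{Remark}
The arguments in \cite{BL} and \cite{BLlambda} also apply to packings in which only nearby triples of caps are assumed to be separable. That extension is not part of Theorem~\ref{thm:density}, and our proof does not give it.
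\end{Remark}

\subsection{On TS-packings by few caps in $\Sp^2$}

We use the names given in \cite{BL} to two special packings. An \emph{octahedral TS-packing} consists of the caps inscribed in the eight octants determined by three pairwise orthogonal great circles; their radius is $\arcsin\frac{1}{\sqrt3}$. For a \emph{cuboctahedral TS-packing}, extend the sides of a regular triangle $T$ of side length $\arccos\frac14$ to great circles, and inscribe a cap in each of the six cells other than $T$ and $-T$.

\begin{Theorem}[{\cite[Theorem 1]{BL}}]\label{thm:few}\text{}
\begin{itemize}
\item[(i)] If $k\in\{5,6\}$, then $r_{\rm STam}(k,\Sp^2)=\arctan\frac34$, and every TS-packing of $k$ caps of this radius is contained in a cuboctahedral one.
\item[(ii)] If $k\in\{7,8\}$, then $r_{\rm STam}(k,\Sp^2)=\arcsin\frac1{\sqrt3}$, and every TS-packing of $k$ caps of this radius is contained in an octahedral one.
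\end{itemize}
\end{Theorem}

We derive Part (i) from a quadratic identity for three unit vectors, and Part (ii) from the case of equality in the proof of Theorem~\ref{thm:density}.

The \emph{centered separable kissing number} $\tau_{\rm csep}(\E^3)$ can be defined as the largest size of a TS-packing of caps of radius $\frac\pi6$. These caps are the central projections onto $\Sp^2$ of unit balls touching it from outside.

\begin{Theorem}[{\cite[Theorem 3]{BL}}]\label{thm:kissing}
$\tau_{\rm csep}(\E^3)=8$.
\end{Theorem}

Here we retain from \cite{BL} the reduction to two adjacent lunes containing two and three caps. The classification of stable configurations that follows it there is replaced by the triangle inequality.

The next three sections contain the proofs. They use no result of the papers cited above.

\section{Proof of Theorem~\ref{thm:density}}

\subsection{Proof of Part (i)}

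By a \emph{polygon} we mean an intersection of finitely many closed hemispheres that has interior points and is not a hemisphere. In particular, a lune is a polygon with two sides.

\begin{Lemma}\label{lem:main}
Suppose that a hemisphere $H$ bounded by an admissible circle contains exactly $n\geq2$ members of a TS-packing of caps of radius $\rho<\frac\pi2$. Then
\begin{equation}\label{eq:main}
\cos\rho\,\sin\left(\frac{n}{n-1}\frac{\pi}{4}\right)\geq\frac{1}{\sqrt2}.
\end{equation}
\end{Lemma}

\begin{proof}
First, we cut $H$ into pieces. An admissible circle separating two of the $n$ caps divides $H$ into two lunes, which have four sides in total. As long as some piece contains two caps, cut this piece, and no other, along an admissible circle separating them. Such a cut adds at most four sides: it is a side of both new pieces, and each of its two endpoints splits at most one old side. After $n-1$ cuts in all we have $n$ polygons, each containing one cap, with at most $4(n-1)$ sides in total.

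Next, we trim each piece $P$ to a polygon circumscribed about its cap $S$. If a side $E$ of $P$ misses $S$, then so does the great circle through $E$. Rotate this circle about an endpoint of $E$, moving $E$ into $P$, until it first touches $S$, and discard the part of $P$ swept over. This replaces $E$ by a side touching $S$. Other sides may shrink or disappear, but no further side is created, and a side that touched $S$ still does so. Repeating this step, we make all sides touch $S$ without increasing their number.

Finally, join the center of each cap to the vertices and the points of tangency of its polygon. We get two right triangles for each side, hence at most $N:=8(n-1)$ nonoverlapping right triangles in $H$. Their angles at the centers lie in $(0,\pi)$ and add up to $2\pi n$. List these angles as $x_1,\dots,x_N$, appending zeros if necessary. In a triangle with angle $x$ at the center, the leg adjacent to $x$ has length $\rho$. So its angle $y$ at the vertex of the polygon satisfies $\cos y=\cos\rho\sin x$, and its area $x+y-\frac\pi2$ equals
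\[
a(x):=x-\arcsin(\cos\rho\sin x).
\]
We have $a(0)=0$, and $a$ is strictly convex on $[0,\pi]$, because
\[
a''(x)=\frac{\cos\rho\,\sin^2\rho\,\sin x}{(1-\cos^2\rho\,\sin^2x)^{3/2}}>0\qquad(0<x<\pi).
\]
As $H$ has area $2\pi$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
2\pi\geq\sum_{j=1}^N a(x_j)\geq N\,a\left(\frac{2\pi n}{N}\right)
=2\pi n-8(n-1)\arcsin\left(\cos\rho\,\sin\left(\frac{n}{n-1}\frac{\pi}{4}\right)\right).
\end{equation}
Thus, the arcsine on the right is at least $\frac\pi4$, which is (\ref{eq:main}).
\end{proof}

Now let $\rho<\frac\pi4$ and $\omega:=\arcsin\frac{1}{\sqrt2\cos\rho}\in\left(\frac\pi4,\frac\pi2\right)$. The inequality $\delta(\F_m)\leq\delta(\rho)$ says that
\[
\frac m2\left(1-\frac{\pi}{4\omega}\right)\leq1,
\]
which is clear for $m\leq2$. If $m\geq3$, then one side of an admissible circle contains $n\geq\frac m2$ caps, and $n\geq 2$. Lemma~\ref{lem:main} gives $\omega\leq\frac{n}{n-1}\frac\pi4$, that is, $n\left(1-\frac\pi{4\omega}\right)\leq1$. This proves the density bound.

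In the same way, a TS-packing of $k\geq5$ caps of radius $\rho$ satisfies (\ref{eq:main}) with some $n\geq\frac k2$. Since $\frac n{n-1}\leq\frac k{k-2}<2$, the bound on $r_{\rm STam}(k,\Sp^2)$ follows. For $k=8$ its value is $\arccos\sqrt{2/3}=\arcsin\frac1{\sqrt3}$, which an octahedral TS-packing attains.

\subsection{Proof of Part (ii)}

Let $\alpha:=0.86$ and $n:=\lceil\sqrt{m/2}\,\rceil$, and divide $[-\alpha,\alpha]$ into $n$ equal intervals. For each endpoint $t$ of these intervals take the two great circles with poles
\[
\uu_t:=(-\sin t,\cos t,0)\quad\text{and}\quad\vv_t:=(-\sin t,0,\cos t).
\]
For any two midpoints $\theta,\varphi$, not necessarily distinct, let $\cc_{\theta\varphi}$ be the unit vector in the direction $(1,\tan\theta,\tan\varphi)$. Then
\[
\langle\cc_{\theta\varphi},\uu_t\rangle=\frac{\sin(\theta-t)}{\sqrt{1+\cos^2\theta\tan^2\varphi}},\qquad
\langle\cc_{\theta\varphi},\vv_t\rangle=\frac{\sin(\varphi-t)}{\sqrt{1+\cos^2\varphi\tan^2\theta}}.
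\]
The signs show that any two of the points $\cc_{\theta\varphi}$ are separated by one of our circles, and that the circle with pole $\uu_\alpha$ separates all of them from their antipodes. Both inner products have absolute value at least $\cos\alpha\sin\frac\alpha n$. By (\ref{eq:contain}), the $2n^2\geq m$ caps of radius $\arcsin\left(\cos\alpha\sin\frac\alpha n\right)$ centered at the points $\pm\cc_{\theta\varphi}$ form a TS-packing. Hence,
\[
\liminf_{m\to\infty}\sqrt m\;r_{\rm STam}(m,\Sp^2)\geq\sqrt2\,\alpha\cos\alpha=0.7935\ldots>0.793 .
\]

\section{Proof of Theorem~\ref{thm:few}}

\subsection{Proof of Part (i)}

For unit vectors $\uu_1,\uu_2,\uu_3$, set $\ww:=\uu_1+\uu_2+\uu_3$ and $\vv_i:=2\ww-3\uu_i$. Then
\begin{equation}\label{eq:identity}
\sum_{i=1}^3\|\vv_i\|^2=\sum_{i=1}^3\left(4\|\ww\|^2-12\langle\ww,\uu_i\rangle+9\right)=27 .
\end{equation}

First, we describe the cuboctahedral packing in these terms. By the law of cosines, a regular triangle has side length $\arccos\frac14$ exactly when its angles are $\arccos\frac15$. So these triangles are the sets $H(\uu_1)\cap H(\uu_2)\cap H(\uu_3)$ with $\langle\uu_i,\uu_j\rangle=-\frac15$ for $i\neq j$. In this case $\|\vv_i\|=3$, $\langle\vv_i,\uu_i\rangle=-\frac95$, and $\langle\vv_i,\uu_j\rangle=\frac95$ for $j\ne i$. Thus, the six caps have centers $\pm\frac13\vv_i$ and radius $\arcsin\frac35=\arctan\frac34$.

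Now consider any TS-packing of $k\geq5$ caps of radius $\rho$, and put $s:=\sin\rho$. One side of an admissible circle contains three of the caps, and two more admissible circles separate these three from one another. Let $\uu_1,\uu_2,\uu_3$ be poles of the three circles, and assign to a center the vector of signs of its inner products with them. The sign vectors of our three centers are distinct, and no two are opposite. So they represent three of the four pairs of opposite vectors in $\{+,-\}^3$. Reversing some of the $\uu_j$, we may assume that the missing pair is $\pm(+,+,+)$. Then there are points $\cc_1,\cc_2,\cc_3$, each a center or the antipode of a center, such that
\begin{equation}\label{eq:signs}
\langle\cc_i,\uu_i\rangle\leq-s\qquad\text{and}\qquad\langle\cc_i,\uu_j\rangle\geq s\quad\text{for } j\neq i.
\end{equation}
Since $\vv_i=-\uu_i+2\sum_{j\neq i}\uu_j$, we obtain
\begin{equation}\label{eq:five}
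5s\leq\langle\cc_i,\vv_i\rangle\leq\|\vv_i\| .
\end{equation}
By (\ref{eq:identity}), $75s^2\leq27$, that is, $s\leq\frac35$.

Assume that $s=\frac35$. Then equality holds throughout (\ref{eq:signs}) and (\ref{eq:five}), so $\vv_i=3\cc_i$. For $i\neq j$ this gives $\uu_j-\uu_i=\cc_i-\cc_j$, and taking the inner product with $\uu_j$ yields $\langle\uu_i,\uu_j\rangle=-\frac15$. The center $\cc$ of any cap of the packing satisfies $|\langle\cc,\uu_j\rangle|\geq s$ for all $j$. These three inner products cannot have the same sign, because $\|\ww\|=\sqrt{9/5}<3s$. Hence, for some $i$, one of $\pm\cc$ satisfies (\ref{eq:signs}), and therefore (\ref{eq:five}), in place of $\cc_i$. As $5s=\|\vv_i\|=3$, it follows that $\cc=\pm\frac13\vv_i$, as required.

\subsection{Proof of Part (ii)}

Take a TS-packing of $k\geq7$ caps of radius $\rho\geq\arcsin\frac1{\sqrt3}$. It suffices to show that it is contained in an octahedral one. Lemma~\ref{lem:main} applies with some $n\geq4$, and the left-hand side of (\ref{eq:main}) is at most $\sqrt{2/3}\,\sin\frac\pi3=\frac1{\sqrt2}$. Thus, $\rho=\arcsin\frac1{\sqrt3}$, $n=4$, and both inequalities in (\ref{eq:jensen}) are equalities.

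The first equality shows that nothing was trimmed, so the sides of all polygons lie on admissible circles. The second shows that $x_j=\frac\pi3$ for all $j$, and hence $y=\frac\pi4$ in every right triangle. Each polygon is therefore a triangle with three right angles, and we have found three pairwise orthogonal admissible circles. Take their poles as a basis of $\E^3$. By (\ref{eq:contain}), every coordinate of every center has absolute value at least $\frac1{\sqrt3}$. So the centers are among the points $\frac1{\sqrt3}(\pm1,\pm1,\pm1)$.

\section{Proof of Theorem~\ref{thm:kissing}}

Put $L(\uu,\vv):=C[\uu,\frac\pi3]\cap C[\vv,\frac\pi3]$. By (\ref{eq:contain}), this is the set of centers of the caps of radius $\frac\pi6$ contained in $H(\uu)\cap H(\vv)$.

\begin{Lemma}\label{lem:lens}
If $d(\uu,\vv)>\frac\pi3$, then among any three points of $L(\uu,\vv)$ there are two at distance less than $\frac\pi3$.
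\end{Lemma}

\begin{proof}
As $L(\uu,\vv)$ is nonempty, $\uu\neq-\vv$. Two of the three points, say $\pp$ and $\qq$, lie on the same closed side of the great circle through $\uu$ and $\vv$. The points $\pp,\qq,\uu,\vv$ have positive inner product with $\uu+\vv$, so they can be projected centrally to a plane. There we see that, after interchanging $\pp$ and $\qq$ if necessary, one of the following cases holds.

\emph{Case 1:} $\qq$ lies in the spherical convex hull of $\pp,\uu,\vv$.
The cap $C[\pp,\frac\pi3]$ is strictly convex and contains $\uu$ and $\vv$, so every other point of this hull lies in its interior. Since $\uu,\vv\notin L(\uu,\vv)$, we get $d(\pp,\qq)<\frac\pi3$.

\emph{Case 2:} the arcs $\widehat{\pp\uu}$ and $\widehat{\qq\vv}$ meet.
The triangle inequality, applied twice through a common point, gives
\[
d(\pp,\qq)+d(\uu,\vv)\leq d(\pp,\uu)+d(\qq,\vv)\leq\frac{2\pi}3,
\]
and again $d(\pp,\qq)<\frac\pi3$.
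\end{proof}

Shrinking the caps of an octahedral TS-packing shows that $\tau_{\rm csep}(\E^3)\geq8$. Suppose that nine caps of radius $\frac\pi6$ form a TS-packing. Five of them, with centers $\cc_1,\dots,\cc_5$, lie in a hemisphere $H$ bounded by an admissible circle. We claim that there are $\uu,\vv\in\Sp^2$ such that $L(\uu,\vv)$ contains three of these centers and $L(-\uu,\vv)$ contains two distinct points.

If an admissible circle separates three of the five caps from the other two, let $\uu$ be its pole on the side of the three, and let $\vv$ be the pole of $H$. Otherwise, every admissible circle that separates two of the five caps cuts off one of them from the other four. After relabeling, one such circle cuts off $\cc_1$, and another, chosen to separate two of the remaining caps, cuts off $\cc_2$. Let $\uu$ and $\vv$ be their respective poles on the side of $\cc_3$. Then $\cc_3,\cc_4,\cc_5\in L(\uu,\vv)$ and $\cc_1,-\cc_2\in L(-\uu,\vv)$. Here $\cc_1\neq-\cc_2$, since $\cc_1$ and $\cc_2$ are interior points of $H$. This proves the claim.

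As $L(-\uu,\vv)$ has more than one point, $d(-\uu,\vv)<\frac{2\pi}3$, that is, $d(\uu,\vv)>\frac\pi3$. By Lemma~\ref{lem:lens}, two of the caps overlap. This contradiction proves Theorem~\ref{thm:kissing}.

\end{document}
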